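# Arithmetic echoes in wave turbulence for the quintic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Suzzoni studied a Wick-product model of the one-dimensional quintic Schrödinger equation, with two frequency cutoffs and an exponentially weak nonlinearity. She computed its spectral transfer rate on two countable sets of times and found that the limit is discontinuous. We determine the limiting behaviour of this model along every sequence of times up to the kinetic scale, under much weaker hypotheses, and settle two conjectures from her paper. We then prove that the discontinuities occur for the quintic equation itself, with the ordinary product, no cutoff and no chaos truncation. After subtraction of a linear drift, the rate converges to the full six-wave collision operator times an explicit function that jumps at every rational number.

## 1. Introduction

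### 1.1 Setting

Let $L\in\mathbb N$. Write functions on $\mathbb R/2\pi L\mathbb Z$ as $u=(2\pi L)^{-1/2}\sum_{k\in\mathbb Z/L}\hat u(k)e^{ikx}$, and consider
$$i\partial_tu=-\partial_x^2u+\varepsilon|u|^4u,\qquad \hat u(0,k)=a(k)g_{Lk}.\tag{NLS}$$
Here $\varepsilon>0$, $a\in C_c^\infty(\mathbb R)$, and the $g_n$ are independent standard complex Gaussians. The solution is global in $H^1$. We study the transfer rate
$$\mathcal D_L(t,k)=\varepsilon^{-2}\partial_t\,\mathbb E|\hat u(t,k)|^2 .$$

Put $f=|a|^2$. Given $k_0=k$ and $k_1,\dots,k_4$, define $k_5$ by $\sum_{j=0}^5(-1)^jk_j=0$, and set
$$\Delta=\sum_{j=0}^5(-1)^jk_j^2,\qquad B=\sum_{j=0}^5(-1)^j\prod_{i\ne j}f(k_i),\qquad B^+=\prod_{i=1}^5f(k_i).$$
The six-wave collision operator and its gain term are
$$\mathcal K(k)=\frac3{2\pi^3}\int_{\mathbb R^4}B\,\delta(\Delta)\,dk_1\cdots dk_4,\qquad \mathcal G(k)=\frac3{2\pi^3}\int_{\mathbb R^4}B^+\delta(\Delta)\,dk_1\cdots dk_4 .$$
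Kinetic theory predicts $\mathcal D_L\approx\mathcal K$ for $1\ll t\ll\varepsilon^{-2}$.

### 1.2 Previous results

De Suzzoni [1] replaces (NLS) by
$$i\partial_t\hat u(k)=k^2\hat u(k)+\frac{\varepsilon}{(2\pi L)^2}\sum_{\substack{|\Delta|\ge1/\nu\\ |k_4-k_5|\ge1/\mu}}\hat u(k_1)\diamond\overline{\hat u(k_2)}\diamond\hat u(k_3)\diamond\overline{\hat u(k_4)}\diamond\hat u(k_5),\tag{W}$$
where $\diamond$ is the Wick product. The $j$-th Picard term lies in the Wiener chaos of degree $4j+1$. Hence the projection $P_Nu$ on chaoses of degree at most $N$ is a finite sum of Picard terms. Fix $N\ge5$ and put
$$\mathcal D^\diamond_L(t,k)=\varepsilon^{-2}\partial_t\,\mathbb E|P_N\hat u(t,k)|^2 .$$

We quote her results from the arXiv version of October 2020. She assumes $\varepsilon^{-2}=2\pi L^22^L+\rho$ and, for some $\alpha>0$,
$$\nu^{1+\alpha}=o(L^{1/2}),\quad \rho=o(\mu),\quad \rho\mu=o(\nu),\quad \log^2\mu=o(\rho^{1/4}),\quad \rho,\mu\to\infty.\tag{1}$$
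She proves that $\mathcal D_L^\diamond(T\varepsilon^{-2},\cdot)$, summed against test functions, tends to $\mathcal G$ if $T>0$ is dyadic, and to $\mathcal G/9$ if $T-\frac13$ is dyadic. (The Jacobian factor displayed in [1] is contained in $\delta(\Delta)$ in our convention.) She also states three expectations:

- For every rational $T$, the limit, or each of finitely many limit points, is a multiple of $\mathcal G$.
- If $(2^LT)$ is dense modulo 1, there are infinitely many limit points.
- The optimal condition on $\nu$ is $\nu^{1+\alpha}=o(L)$.

For (NLS) itself, Deng, Nahmod and Yue [2, §1.1.2] show that the solution stays close to the linear flow, up to a phase and with high probability. This holds when $\varepsilon$ is a power of $L$ smaller than $L^{-1}$ and $t$ is smaller than $L/\varepsilon$ by a power of $L$. They do not compute the transfer rate. Numerical evidence for the six-wave kinetic equation is given in [3].

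Kinetic equations have been derived for the cubic equation in higher dimensions [4, 5, 6]. Vassilev [7] treats one-dimensional cubic models below the kinetic time. Zahedi [8] treats quintic systems without mass conservation, in dimension at least two and at time $\varepsilon^{-1}$. I know of no earlier derivation of $\mathcal K$ from (NLS), nor of the transfer rate for $t\asymp L^2$.

### 1.3 New results

All limits are taken as $L\to\infty$ and are **uniform in $k\in\mathbb Z/L$**. Fix $\alpha\in(0,1)$. Fractions $p/q$ are reduced, with $q\geq1$.

A sequence of times $t_L\ge0$ has *phase* $\theta\in\mathbb R/\mathbb Z$ and *offset* $\tau_L$ if
$$t_L\equiv\pi L^2\theta+\tau_L \pmod{\pi L^2},\qquad \tau_L=o(L^2).$$
Put $\Xi(y)=\frac2\pi\int_y^\infty\frac{\sin x}x\,dx$, so that $\Xi(0)=1$ and $\Xi(\infty)=0$.

**Theorem 1 (the Wick model).** Assume $\mu\to\infty$, where $\mu=\infty$ is allowed. Assume $\nu\to\infty$ and $\nu\le L^{2-\alpha}$. Let $\varepsilon L=O(1)$, and let $t_L=O(\varepsilon^{-2})$ have phase $\theta$ and offset $\tau_L$. Then $\mathcal D_L^\diamond(t_L,\cdot)$ tends to

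- (a) $0$, if $\theta$ is irrational;
- (b) $\pm q^{-2}\,\Xi(y)\,\mathcal G$, if $\theta=p/q$, $\tau_L\to\pm\infty$ and $|\tau_L|/\nu\to y\in[0,\infty]$;
- (c) $q^{-2}\frac3{2\pi^4}\int B^+\frac{\sin\tau\Delta}{\Delta}\,dk_1\cdots dk_4$, if $\theta=p/q$ and $\tau_L\to\tau\in\mathbb R$.

Every sequence has a subsequence of one of these types, so the theorem describes all limit points.

**Corollary 2.** Let $\mu,\nu$ be as in Theorem 1, let $\rho\to\infty$ with $\rho=o(\nu)$, and consider $\mathcal D_L^\diamond(T\varepsilon^{-2},\cdot)$ for $T>0$. If $\varepsilon^{-2}=2\pi L^22^L+\rho$, then:

- (a) For rational $T$, the limit is $q^{-2}\mathcal G$, where $q$ is the odd part of the denominator of $T$.
- (b) If $\nu\le L^{1-\alpha}$, the limit is $0$ for almost every $T$.
- (c) For a residual set of $T$, every $c\,\mathcal G$ with $c\in[-1,1]$ is a limit point.

If instead $\varepsilon^{-2}=\pi L^2+\rho$, then:

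- (d) The limit exists for every $T>0$. It is $q^{-2}\mathcal G$ at $T=p/q$, and $0$ at irrational $T$.

Conditions (1) imply these hypotheses, so the two limit theorems of [1] are the cases $q=1$ and $q=3$ of (a). Part (a) proves the first expectation. Part (b) disproves the second, since almost every orbit is dense, although (c) shows that it holds generically in the sense of Baire. The range of $\nu$ exceeds the third expectation, and the exponent 2 cannot be increased (see the end of §3).

For the true equation, let $\psi(x)=1-2\{x\}$ for $x\notin\mathbb Z$ and $\psi=0$ on $\mathbb Z$. Define
$$\mathfrak R(\theta)=\frac6{\pi^2}\sum_{d\ge1}\frac{\psi(d\theta)}{d^2},\qquad \mathcal E_L(k)=\frac3{2\pi^3L^2}\sum_{\substack{k_1,\dots,k_4\in\mathbb Z/L\\ \Delta=0}}B .$$
The function $\mathfrak R$ is a variant of Riemann's integrable function with dense jumps. It is continuous at the irrationals, and its one-sided limits at $p/q$ are $\mathfrak R(p/q)\pm q^{-2}$.

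**Theorem 3 (the quintic equation).** Let $u$ solve (NLS). Assume
$$\varepsilon^{1-\alpha}(L+t_L/L)\le1,\tag{2}$$
and put $s_L=t_L/(\pi L^2)$.

(a) If $s_L$ is bounded and $t_L$ has phase $\theta$ and offset $\tau_L$, then
$$\mathcal D_L(t_L,\cdot)-s_L\mathcal E_L\longrightarrow\begin{cases}\mathfrak R(\theta)\,\mathcal K&\text{if $\theta$ is irrational or $\tau_L=0$},\\[2pt] \big(\mathfrak R(p/q)\pm q^{-2}\big)\mathcal K&\text{if $\theta=p/q$ and $\tau_L\to\pm\infty$.}\end{cases}$$

(b) We have $\mathcal E_L=\frac{12}{\pi^2}\mathcal K\log L+O(1)$. For every $t_L\to\infty$ satisfying (2),
$$\mathcal D_L(t_L,\cdot)=\Big(1+\frac{12}{\pi^3}\,\frac{t_L\log L}{L^2}\Big)\big(\mathcal K+o(1)\big).$$

Thus, under (2), the kinetic prediction holds for $1\ll t\ll L^2/\log L$. Across each time $\pi L^2p/q$ the rate jumps by $2q^{-2}\mathcal K$.

Up to small powers, (2) is the whole range of [2]. Unlike Theorem 1, Theorem 3 does not reach $t\asymp\varepsilon^{-2}$. For $\varepsilon=L^{-1-\kappa}$ it reaches $L^2=L^{-2\kappa}\varepsilon^{-2}$, with $\kappa>0$ arbitrarily small.

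**Methods.** The leading term is a sum over $2\times2$ integer matrices, which we count by the classical Kloosterman-sum method. For (NLS) we remove pairings by a gauge transformation, as in [2]. From Deng and Hani [5] we borrow the passage from paired trees to graphs, and the use of high powers of the linearized operator. The graph count (Lemma 7) is proved by comparing an $st$-numbering with its reverse.

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from a real $x$ to $\mathbb Z$. The exponent $\kappa>0$ is arbitrarily small, and implied constants may depend on it.

## 2. The arithmetic sum

Let $n_j=Lk_j$. For fixed $n_0$, the variables
$$z_1=n_3-n_4,\quad z_2=n_5-n_4,\quad z_3=n_0-n_1,\quad z_4=n_2-n_1$$
are unimodular affine coordinates for $(n_1,\dots,n_4)\in\mathbb Z^4$. In these coordinates
$$m:=\tfrac12\sum_j(-1)^jn_j^2=D(z):=z_1z_2-z_3z_4,\qquad \Delta=2m/L^2 .$$

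A *weight* is a function $W=W_0\prod_i\mathbf 1_{\{|\ell_i|\ge c_i\}}$ on $\mathbb R^4$. Here $W_0$ is real, bounded in $C^3$ and supported in a fixed ball. The $\ell_i$ are finitely many fixed nonzero linear forms, and the $c_i\ge0$ are arbitrary. All estimates below are uniform over weights. Put
$$R_W(m)=L^{-2}\sum_{z\in\mathbb Z^4,\ D(z)=m}W(z/L),\qquad w(\xi)=\int W\,\delta(D-\xi)\,dz .$$
As functions of $z/L$, both $B$ and $B^+$ are weights, uniformly in $k$. For them, $\frac3{4\pi^3}w(0)$ equals $\mathcal K(k)$ and $\mathcal G(k)$ respectively.

Counts of the following kind are well known; see [9, 10], and [11] for the logarithm in a dispersive setting. We include a proof for our class of weights.

**Lemma 4.**

- (a) Inside a fixed ball, a slab $\{|\ell-c|\le h\}$, with $\ell\ne0$ a fixed linear form, has $\delta(D-\xi)$-measure $O(h^{1/2})$. The function $w$ is bounded, compactly supported and Hölder of exponent $1/4$.
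- (b) For $m\ne0$,
$$R_W(m)=\frac{w(m/L^2)}{\zeta(2)}\sum_{d\mid m}\frac1d+O(L^{-1/40}).$$
- (c) If $W=W_0$, then $R_W(0)=\frac{w(0)}{\zeta(2)}\log L+O(1)$.

*Proof.* (a) In suitable real-linear coordinates $(p,p')\in\mathbb C^2$ we have $D=|p|^2-|p'|^2$. With $\xi_\pm=\max(\pm\xi,0)$, polar coordinates give
$$w(\xi)=\text{const}\int_0^\infty\!\!\iint W\big(\sqrt{r+\xi_+}\,e^{i\phi},\sqrt{r+\xi_-}\,e^{i\phi'}\big)\,d\phi\,d\phi'\,dr .$$
A strip of width $h$ meets a circle of radius at least $\sqrt r$ in angular measure $O(h^{1/2}r^{-1/4})$. This gives the slab bound. Changing $\xi$ by $h^2\le1$ moves the integration point by $O(h)$, so it changes $w$ by $O(h^{1/2})$.

(b) We may assume $|m|\lesssim L^2$. For $L^{-1}\le h\lesssim1$,
$$\#\{z: D(z)=m,\ |z|\lesssim L,\ |z_1|\le 2hL\}\lesssim hL^{2+\kappa}.\tag{3}$$
To see this, fix $z_1,z_2$ and apply the divisor bound to $z_3z_4$. The exceptional case $z_1z_2=m$ contributes $O(L^{1+\kappa})$.

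Take $h=L^{-1/17}$. Choose $W^-\le W\mathbf 1_{|z_1|\ge2h}\le W^+$ with the following properties: $W^\pm$ is supported in a fixed ball and in $|z_1|\ge h$; its derivatives of order $j\le3$ are $O(h^{-j})$; and it agrees with $W$ outside $O(1)$ slabs of width $O(h)$. By (a) and (3), it suffices to treat $W^\pm$, at a cost $O(h^{1/2}L^\kappa)$.

Fix $z_1=c$, and put $\gamma=c/L$, $\xi=m/L^2$ and
$$F_\gamma(x,y)=W^\pm\big(\gamma,(\xi+xy)/\gamma,x,y\big).$$
The remaining condition is $z_3z_4\equiv-m\pmod c$. Poisson summation gives
$$R_{W^\pm}(m)=\sum_{hL\le|c|\lesssim L}c^{-2}\sum_{j,l\in\mathbb Z}\widehat F_\gamma(j/\gamma,l/\gamma)\,T_c(j,l),\qquad T_c(j,l)=\sum_{\substack{x,y\bmod c\\xy\equiv-m}}e\Big(\frac{jx+ly}c\Big).$$
Detect the congruence by additive characters, and sum over $y$ and then $x$. This yields
$$T_c(j,l)=\sum_{d\mid(j,l,c)}d\,\mathrm{Kl}(m,-jl/d^2;|c|/d),$$
where $\mathrm{Kl}$ is the Kloosterman sum.

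Weil's bound [12, Ch. 11] states that $|\mathrm{Kl}(m,n;q)|\lesssim q^{1/2+\kappa}(m,n,q)^{1/2}$. For $(j,l)\ne0$ we therefore have
$$|T_c(j,l)|\lesssim L^{1/2+\kappa}(m,c)^{1/2}(|j|+|l|)^{1/2},\qquad |\widehat F_\gamma(j/\gamma,l/\gamma)|\lesssim h^{-6}(|j|+|l|)^{-3}.$$
Since $\sum_{0<|c|\lesssim L}(m,c)\lesssim L^{1+\kappa}$, the nonzero frequencies contribute $O(h^{-8}L^{-1/2+\kappa})$.

For the zero frequency, put $Y(\gamma)=|\gamma|^{-1}\widehat F_\gamma(0)$. Then $\int Y=w^\pm(\xi)$ and $Y'=O(h^{-4})$. With $c_q(m)$ the Ramanujan sum, the contribution is
$$\sum_{q\lesssim L}\frac{c_q(m)}q\,\frac1L\sum_{c\in q\mathbb Z}Y(c/L)=w^\pm(\xi)\sum_{q\ge1}\frac{c_q(m)}{q^2}+O(h^{-4}L^{-1+\kappa}),$$
where we used $|c_q(m)|\le(q,m)$. The last series equals $\zeta(2)^{-1}\sum_{d\mid m}d^{-1}$. All the errors are $O(L^{-1/34+\kappa})$.

(c) The nonzero solutions of $D(z)=0$ are $(z_1,z_3)=xv$, $(z_4,z_2)=yv$. Here $(x,y)\in\mathbb Z^2\setminus0$, and $v\in\mathbb Z^2$ is primitive and determined up to sign. Only $|v|\lesssim L$ contributes.

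The sum over $(x,y)$ is a Riemann sum, equal to $L^2|v|^{-2}F(v/|v|)+O(L/|v|)$. Here $F(\omega)$ is the integral of $W$ over the plane $\{(z_1,z_3),(z_4,z_2)\in\mathbb R\omega\}$. The function $F$ is Lipschitz, and polar coordinates give $\int_{S^1}F=2w(0)$. By Möbius inversion,
$$\sum_{v\text{ primitive},\ |v|\lesssim L}|v|^{-2}F(v/|v|)=\frac{2w(0)}{\zeta(2)}\log L+O(1).$$
Dividing by 2 for the sign of $v$ proves (c). ∎

For $M\ge1$ define
$$\Sigma_W(s,M)=\sum_{|m|\ge M}R_W(m)\,\frac{\sin2\pi ms}{\pi m}.$$

**Proposition 5.** We have $\Sigma_W(s,M)=O(1)$ uniformly. Let $W$ depend arbitrarily on $L$, and let $s_L=t_L/(\pi L^2)$, where $t_L$ has phase $\theta$ and offset $\tau_L$.

(i) If $\theta$ is irrational or $\tau_L=0$, then $\Sigma_W(s_L,1)=\mathfrak R(\theta)w(0)+o(1)$. If $\theta=p/q$ and $\tau_L\to\pm\infty$, the same holds with $\mathfrak R(p/q)\pm q^{-2}$ in place of $\mathfrak R(\theta)$.

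(ii) Let $M=L^2/(2\nu)$, with $\nu\to\infty$ and $\nu=o(L^2)$. In cases (a), (b), (c) of Theorem 1, $\Sigma_W(s_L,M)$ equals respectively, up to $o(1)$,
$$0,\qquad \pm q^{-2}\,\Xi(y)\,w(0),\qquad q^{-2}\int w(\xi)\frac{\sin2\tau\xi}{\pi\xi}\,d\xi .$$

*Proof.* Apply Lemma 4(b) and write $m=dl$. Up to $O(L^{-1/40}\log L)$,
$$\Sigma_W=\frac1{\zeta(2)}\sum_{d\ge1}\frac{\Sigma_d}{d^2},\qquad \Sigma_d=\sum_{|l|\ge E}w(l/P)\frac{\sin2\pi lx}{\pi l},$$
where $E=M/d$, $P=L^2/d$ and $x=ds$.

Write $w(\xi)=w(0)\mathbf 1_{|\xi|\le1}+\xi h(\xi)$. By Lemma 4(a), $h$ has bounded support and $|h(\xi)|\lesssim|\xi|^{-3/4}$. Then
$$\Sigma_d=w(0)\sum_{E\le|l|\le P}\frac{\sin2\pi lx}{\pi l}+\frac1{\pi P}\sum_{|l|\ge E}h(l/P)\sin2\pi lx .\tag{4}$$
Both terms are $O(1)$ uniformly in all parameters. This proves the first claim, and it allows us to pass to the limit for each fixed $d$.

Put $\psi_E(x)=\sum_{|l|\ge E}\frac{\sin2\pi lx}{\pi l}$. Then $\psi_E=\psi$ for $0<E\le1$, and $|\psi_E(x)|\lesssim(E\|x\|)^{-1}$ by summation by parts.

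Suppose $P\|x\|\to\infty$. We claim that the second term of (4) tends to zero. Discard $|l|\le\kappa P$, at a cost $O(\kappa^{1/4})$. On the rest, approximate $h$ within $\kappa$ by a step function with $O_\kappa(1)$ steps. Each step contributes $O_\kappa((P\|x\|)^{-1})$, which proves the claim. Hence
$$\Sigma_d=w(0)\psi_E(x)+o(1).$$

If $d\theta\notin\mathbb Z$, this formula applies. In case (i), $\psi_E(x)\to\psi(d\theta)$. In case (ii), $\psi_E(x)\to0$.

If $\theta=p/q$ and $q\mid d$, we may take $x=d\tau_L/(\pi L^2)\to0$. There are three cases.

- If $\tau_L\to\pm\infty$, the formula applies again and $\psi(x)\to\pm1$. In case (ii), $2\pi E|x|=|\tau_L|/\nu\to y$. For finite $y$, the terms $0<|l|<E$ form a Riemann sum, so $\psi_E(x)\to\pm\Xi(y)$. For $y=\infty$, the tail bound gives $\psi_E(x)\to0$.
- If $\tau_L=0$, then $\Sigma_d=0$.
- If $\tau_L\to\tau$ in case (ii), then $E/P\to0$, and $\Sigma_d$ is a Riemann sum for the stated integral.

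The identity $\sum_{d\in q\mathbb N}d^{-2}=\zeta(2)q^{-2}$ completes the proof. ∎

## 3. Trees and the Wick model

Set
$$s=\frac t{\pi L^2},\qquad b_n(s)=e^{i\pi n^2s}\,\hat u(t,n/L),\qquad \lambda=\frac\varepsilon{4\pi},\qquad \eta=\varepsilon L,\qquad S=\max(1,s_L).$$
Then $\varepsilon^{-2}\partial_t=(\pi\eta^2)^{-1}\partial_s$, and (NLS) becomes
$$i\dot b_{n_0}=\lambda\sum_{\sum(-1)^jn_j=0}e(ms)\,b_{n_1}\bar b_{n_2}b_{n_3}\bar b_{n_4}b_{n_5}.\tag{5}$$
Equation (W) has the same form, with Wick products and cutoffs. In particular, $|m|\ge M:=L^2/(2\nu)$ there.

Picard terms are sums over ordered rooted trees $\mathcal T$. A *node* is a vertex that is not a leaf, and $|\mathcal T|$ is the number of nodes. The root has sign $+$. The children of a node of sign $\iota$ have signs $\iota,-\iota,\iota,\dots$. A *labelling* assigns integers to the vertices so that the label of each node is the alternating sum of the labels of its children.

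Let $m_v$ be the value of $m$ at the node $v$, multiplied by the sign of $v$. The time factor of the tree is
$$G_{\mathcal T}(\vec m,s)=\int\prod_ve(m_vs_v)\,ds_v,$$
integrated over times in $[0,s]$ that increase towards the root. It is a sum of boundedly many simplex integrals. Also $\partial_sG_{\mathcal T}=e(m_{\rm root}s)\,G^-_{\mathcal T}$, where $G_{\mathcal T}^-$ is the analogous integral over the other $|\mathcal T|-1$ nodes.

**Lemma 6.** Let $G(\vec m)=\int_{0<s_1<\dots<s_j<s}e(\sum m_is_i)\,d\vec s$, where $0\le s\le S$, $m_i\in\mathbb Z$ and $|m_i|\le H$ with $H\ge2$. Then
$$\|G\|_{\ell^1}\lesssim S^j\log^jH .$$
If $j\ge1$ and we restrict to $|m_i|\ge M\ge1$ for all $i$, then
$$\|G\|_{\ell^1}\lesssim S^{\lfloor j/2\rfloor}\log^jH,\qquad \|G\|_{\ell^\infty}\lesssim S^{\lfloor j/2\rfloor}M^{-1}.$$

*Proof.* Put $\omega_i=m_{i+1}+\dots+m_j$ for $0\le i\le j$. The integral is the convolution on $[0,\infty)$ of the functions $e(\omega_i\,\cdot)$. By the Laplace transform, it is $(2\pi i)^{-j}$ times the sum of the residues of $e(sz)/\prod_i(z-\omega_i)$. Integrating on circles of radius $1/(2S)$ gives
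$$|G|\lesssim S^{r-1}\sum_i\prod_{l\ne i}(1+|\omega_i-\omega_l|)^{-1},$$
where $r\le j+1$ is the largest multiplicity among the $\omega_i$. For each $i$, the $j$ differences $\omega_i-\omega_l$ determine $\vec m$. Summing over them proves the first bound.

Under the restriction, consecutive $\omega_i$ differ by at least $M$. Hence $r\le\lfloor j/2\rfloor+1$, and each product is at most $M^{-1}$. ∎

**Proof of Theorem 1.** Let $b^{(j)}$ be the $j$-th Picard term of (W). These terms are orthogonal in $L^2(\Omega)$, and $b^{(0)}$ is constant in time.

For $j=1$, Wick's formula gives a sum over the twelve parity-preserving permutations $\varsigma$ of $\{1,\dots,5\}$. Since $\partial_s|\int_0^se(ms')\,ds'|^2=\sin(2\pi ms)/(\pi m)$, we obtain exactly
$$\frac{\partial_s\mathbb E|b^{(1)}_n|^2}{\pi\eta^2}=\frac1{16\pi^3}\sum_\varsigma\Sigma_{W_\varsigma}(s,M),\qquad W_\varsigma=B^+\,\mathbf 1_{|k_4-k_5|\ge1/\mu}\,\mathbf 1_{|k_{\varsigma(4)}-k_{\varsigma(5)}|\ge1/\mu}.$$
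By Lemma 4(a), the indicators change $w$ uniformly by $O(\mu^{-1/2})$. Proposition 5(ii) therefore gives the stated limits for this term. They are uniform in $k$ because the weight may depend on $L$.

Now let $j\ge2$. Each labelled tree contributes $O(\lambda^j)\,G_{\mathcal T}$ times a Wick monomial. Distinct Wick monomials are orthogonal, and each comes from $O(1)$ labelled trees. For fixed $\vec m$ there are $O(L^{2j+\kappa})$ labellings: apply (3) at each node, starting from the root.

The total $\omega=\sum_vm_v$ equals $\frac12(n^2-\sum_{\rm leaves}\pm n_l^2)$, so it is determined by the monomial. Hence the splitting $b_n^{(j)}=\sum_\omega b_n^{(j,\omega)}$ is orthogonal. By Lemma 6 and $\|\cdot\|_{\ell^2}\le\|\cdot\|_{\ell^1}$,
$$\sum_\omega\|b_n^{(j,\omega)}\|_{L^2(\Omega)}\lesssim L^\kappa\eta^jS^{\lfloor j/2\rfloor}.$$
For fixed $\omega$, the value $m_{\rm root}$ is determined by the other $m_v$. Using $\|\cdot\|_{\ell^2}^2\le\|\cdot\|_{\ell^1}\|\cdot\|_{\ell^\infty}$ for $G^-_{\mathcal T}$, we get
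$$\sup_\omega\|\dot b_n^{(j,\omega)}\|_{L^2(\Omega)}\lesssim L^\kappa\eta^jS^{\lfloor(j-1)/2\rfloor}M^{-1/2}.$$
Cauchy–Schwarz for each $\omega$ now gives
$$\eta^{-2}\big|\partial_s\mathbb E|b_n^{(j)}|^2\big|\lesssim L^{2\kappa}(\eta^2S)^{j-1}M^{-1/2}.$$
This tends to zero, because $\eta^2S=O(1)$ and $M\ge L^\alpha/2$. ∎

**Proof of Corollary 2.** In (d), the phase is $T$ and the offset is $T\rho$. Theorem 1 applies with $y=0$.

In (a), for large $L$ the number $2^{L+1}T$ has reduced denominator $q$. Split into the finitely many subsequences on which it is constant modulo 1, and argue as in (d).

For (b), note that $s_L$ is $T$ times a number at least $2^{L+1}$. For fixed $q$, the set of $T$ in a bounded interval with $\|qs_L\|\le L^{-1-\alpha/2}$ has measure $O(L^{-1-\alpha/2})$. By Borel–Cantelli, for almost every $T$, any subsequence with rational phase has $|\tau_L|\gtrsim L^{1-\alpha/2}$. Then $y=\infty$, so all limit points are zero.

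For (c), fix a rational $y\ne0$. The set of $T$ with $\|s_L-y\nu/(\pi L^2)\|<L^{-2}$ is open and $2^{-L}$-dense. By Baire's theorem, a residual set of $T$ lies in infinitely many of these sets, for every such $y$. Along the corresponding subsequence, $\theta=0$ and $\tau_L=y\nu+O(1)$. The limit is $\operatorname{sgn}(y)\,\Xi(|y|)\,\mathcal G$, and the closure of the set of these coefficients contains $[-1,1]$. ∎

**Sharpness in $\nu$.** Take $\nu=L^2/2$, $N=5$ and $T=1/3$ in the regime of (a). Then $M=1$, and the phase alternates between $\pm1/3$. Proposition 5(i) gives the two limit points $(\frac19\pm\mathfrak R(\frac13))\mathcal G$. They are distinct if $a\neq0$, because $\mathfrak R(\frac13)=\frac2{\pi^2}(1-\frac14+\frac1{16}-\frac1{25}+\cdots)>0$.

## 4. Counting labelled graphs

From now on assume (2), and put $\Lambda=1/\varepsilon$. Then $L,S\le\Lambda$ and $\eta S\le\Lambda^{-\alpha}$. We write $X\lessapprox Y$ if $X\lesssim\Lambda^\kappa Y$ for every $\kappa>0$.

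In a tuple of integers carrying signs, an *isolated pair* consists of two entries with opposite signs and a common value that no other entry takes. The tuple is *admissible* if it has no isolated pair.

**Lemma 7.** Let $\Gamma$ be a fixed connected directed multigraph, with loops allowed. Suppose that at each vertex the in-degree and out-degree are equal and belong to $\{1,2,3\}$. Let $N_6$ be the number of vertices of total degree 6.

Prescribe the label of one edge. Require each edge label $n_e\in\mathbb Z$ to lie in a prescribed interval of length $O(L)$, whose elements are $O(\Lambda^A)$ for a fixed $A$. At each vertex, with signs given by the orientation, require that:

- $\sum\pm n_e=0$;
- $\sum\pm n_e^2$ has a prescribed value;
- the tuple of labels is admissible, if the degree is 4 or 6.

Then the number of labellings is $\lessapprox L^{N_6}$.

*Proof.* **One vertex.** Suppose a loopless vertex has $r$ unknown labels and at least one known label. We claim that there are $\lessapprox L^{(r-3)_+}$ choices. This is clear for $r\le1$. For $r>3$, fix $r-3$ labels. The following cases remain.

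- *Two labels of equal sign.* Their sum and their sum of squares determine them up to order.
- *Two labels $x,y$ of opposite signs.* We know $x-y$ and $x^2-y^2$. These determine $x,y$ unless $x=y$. In that case admissibility forces $x$ to equal a known label.
- *Three labels $x,y,z$ of equal sign.* We know their sum and $X^2+XY+Y^2$, where $X=x-y$ and $Y=y-z$. Apply the divisor bound in the Eisenstein integers.
- *Three labels with $x-y+z$ and $x^2-y^2+z^2$ known.* Then $(x-y)(z-y)$ is known. If it is nonzero, apply the divisor bound. Otherwise, say $x=y$. Then $z$ is determined, and $x$ equals $z$ or a known label.

We now argue by induction on the number of edges. A single loop is trivial.

**Separable graphs.** Suppose $\Gamma$ is the union of two connected, edge-disjoint subgraphs $\Gamma_1,\Gamma_2$, each containing an edge, that share exactly one vertex $v$. Sum the vertex conditions over $\Gamma_i\setminus\{v\}$. This shows that the half-edges of $\Gamma_i$ at $v$ have balanced signs, zero signed sum, and a prescribed signed sum of squares.

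The degree of $v$ therefore splits as $2+2$ or $2+4$. A side of degree 2 carries two equal labels. By admissibility, this value also occurs on the other side.

A side of degree 4 is itself admissible. Otherwise its labels would be $x,x,y,y$ with $x\ne y$, and one of these two pairs would be isolated in the full sextuple.

Apply the induction hypothesis to the subgraph containing the prescribed edge. Up to $O(1)$ choices, this determines the label of an edge of the other subgraph, to which we apply the hypothesis again. Since $N_6(\Gamma_1)+N_6(\Gamma_2)\le N_6$, the bound follows.

**Nonseparable graphs.** Otherwise $\Gamma$ has no loop and no cut vertex. We use the $st$-numbering theorem of Lempel, Even and Cederbaum [13]: for any edge of such a graph, the vertices can be ordered so that the endpoints of this edge come first and last, and every other vertex has both an earlier and a later neighbour.

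Apply it to the prescribed edge. Determine the labels vertex by vertex, either in this order or in the reverse order. Let $r_v$ and $r_v'$ be the numbers of unknown labels on reaching $v$ in the two procedures. Then
$$r_v,\,r'_v\le\deg v-1,\qquad r_v+r_v'\le\deg v .$$
Hence $(r_v-3)_++(r'_v-3)_+$ is at most 2 when $\deg v=6$, and is 0 otherwise. The product of the two resulting bounds is $\lessapprox L^{2N_6}$. One of them is therefore $\lessapprox L^{N_6}$. ∎

## 5. Proof of Theorem 3

### 5.1 Removing isolated pairs

Consider tuples $(n_0,\dots,n_{2p-1})$ with zero alternating sum, for $p=2,3$. Put $\delta_{ij}=\mathbf 1_{n_i=n_j}$ for $i$ even and $j$ odd. Let $\mathsf P_p$ be the number of bijections from even to odd positions that preserve the labels. Define
$$c_4=1-\mathsf P_2,\qquad c_6=1-\sum_{i,j}\delta_{ij}+2\mathsf P_3 .$$

Both coefficients vanish on tuples that are not admissible. For $c_4$, an isolated pair gives $\mathsf P_2=1$. For $c_6$, remove the isolated pair. The remaining quadruple satisfies $\sum\delta_{ij}=2\mathsf P_2$, and its $\mathsf P_2$ equals the original $\mathsf P_3$. So $c_6=0$.

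Each bijection for $p=3$ consists of three pairs. Therefore
$$1=c_6+\sum_{i,j}\delta_{ij}\,c_4(\text{the other four entries})+\mathsf P_3 .$$

Insert this identity into (5). Let $\mathcal N_5$ be the sum in (5) with coefficient $c_6$, and let $\mathcal N_3$ be the analogous cubic sum with coefficient $c_4$. Let $\mathcal M=\sum_n|b_n|^2$ be the conserved mass. The six terms with $i\ne0$ give $6\mathcal M\mathcal N_3$. The terms with $i=0$ and the term $\mathsf P_3$ give $b_n$ times a real number that is independent of $n$.

Multiplying $b$ by a common phase thus gives $v$ with $|v_n|=|b_n|$, $v(0)=b(0)$, and
$$\dot v=F(v):=-i\lambda\big(\mathcal N_5(v)+6\mathcal M\,\mathcal N_3(v)\big).\tag{6}$$
We treat $\mathcal M$ as a coefficient determined by the data. Let $J_{\mathcal T}$ be the Picard term of (6) attached to a tree whose nodes have three or five children. It is supported in $|n|\lesssim L$.

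### 5.2 Tree estimates

We need two modifications of $J_{\mathcal T,n}$. To *freeze* a node is to fix its time instead of integrating over it. To *mark* a leaf is to fix its label $n'$, with $|n'|\le\Lambda^A$, and to replace its random factor by 1.

**Lemma 8.** For times in $[0,S]$, the following hold.

(a) If $|\mathcal T'|\ge1$, then $\big|\mathbb E\,\overline{J_{\mathcal T,n}}\,\dot J_{\mathcal T',n}\big|\lessapprox S^{-1}(\eta S)^{|\mathcal T|+|\mathcal T'|}$.

(b) Let $\tilde J$ be obtained from $J_{\mathcal T,n}$ by freezing one node, possibly marking one leaf among its children, and possibly restricting the labels. Then $\|\tilde J\|_{L^p(\Omega)}\lessapprox L^5(\eta S)^{|\mathcal T|}$ for every $p<\infty$.

*Proof.* (a) Let $N_4$ and $N_6$ be the total numbers of nodes with three and five children in the two trees. The mass depends only on the moduli $|g_l|$, and $\|\mathcal M\|_{L^p(\Omega)}\lesssim L$. So the expectation of $\mathcal M^{N_4}$ times the leaf factors is $O(L^{N_4})$. Since the phases of the $g_l$ are independent and uniform, this expectation vanishes unless the leaves can be paired with equal labels and opposite signs. Here the signs of the conjugated tree are reversed.

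Fix one of the finitely many pairings. Give each root an extra upward edge. Orient the edge above each vertex upwards or downwards according to its sign. Join the edges of paired leaves, and join the two root edges.

The result is a connected graph as in Lemma 7, whose vertices are the nodes and which has one edge labelled $n$. The coefficients $c_4,c_6$ enforce admissibility. For fixed $(m_v)$ there are therefore $\lessapprox L^{N_6}$ labellings.

Each edge enters one vertex and leaves one vertex, so the sum of all the $m_v$ is zero. This determines $m_v$ at the root of $\mathcal T'$ from the others. By Lemma 6, the expectation is
$$\lessapprox(\lambda L)^{N_4+N_6}\,\|G_{\mathcal T}\|_{\ell^1}\|G^-_{\mathcal T'}\|_{\ell^1}\lessapprox S^{-1}(\eta S)^{N_4+N_6}.$$

(b) Expand $\mathbb E|\tilde J|^2$ in the same way, pairing the two marked leaves, if present, with each other. Each label lies within $O(L)$ of $0$, $n'$ or $-n'$, according to its position. So Lemma 7 applies.

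At the frozen node, $m_v$ takes $O(L^5)$ values and enters only through a factor of modulus one. For each ordering of the times, the remaining integral is a product of two simplex integrals, one before and one after the frozen time. Lemma 6 applies to both. This proves the case $p=2$.

For Gaussian polynomials of bounded degree, all $L^p$ norms with $2\le p<\infty$ are comparable [14, Ch. 5]. This gives the general case. ∎

### 5.3 The remainder

**Proposition 9.** For $0\le s\le S$, the quantity $\partial_s\mathbb E|b_n|^2$ differs by $o(\eta^2S)$ from the expectation of the Taylor polynomial of degree two in $\lambda$ of $\partial_s|b_n|^2$. The error is uniform in $n$ and $s$.

*Proof.* Let $X=C([0,S];\ell^1)$. The multilinear forms $\mathcal N_3,\mathcal N_5$ are bounded on $\ell^1$. Fix a large integer $A$. Let $\Pi$ be the projection on $|n|\le\Lambda^A$, and set
$$V=\sum_{|\mathcal T|\le A}J_{\mathcal T},\qquad \Phi(v)=\int_0^sF(v),\qquad \mathcal L=\Pi\,\Phi'(V)\,\Pi .$$
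The operator $\mathcal L$ is real-linear, and $\Pi V=V$ for large $L$. Below, exponents $C$ are **independent of $A$**, while implied constants may depend on $A$.

*Step 1: moment bounds.* We claim that, in every $L^p(\Omega)$ with $p<\infty$,
$$\begin{gathered}\mathcal M+\|v\|_X\lesssim\Lambda^C,\qquad \|(1-\Pi)v\|_X\lesssim\Lambda^{C-A/2},\\ \|J_{\mathcal T}\|_X\lesssim\Lambda^{C-\alpha|\mathcal T|},\qquad \|\mathcal L^j\|_{X\to X}\lesssim\Lambda^{C-\alpha j}\quad(j\le A).\end{gathered}\tag{7}$$

Conservation of mass and of the positive energy gives
$$\sup_s\|(1+|n|)v_n\|_{\ell^2}\lesssim(L+\|b(0)\|_{\ell^1})^3 .$$
This proves the first line of (7). It also justifies differentiating under the expectation.

For a nontrivial tree, $\|J_{\mathcal T}\|_X\le\sum_n\int_0^S|\dot J_{\mathcal T,n}|$. Lemma 8(b), with the root frozen, gives the third bound. For the trivial tree that bound is immediate.

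For the last bound, write, with $r^+=r$, $r^-=\bar r$ and $j\geq1$,
$$(\mathcal L^jr)_n(s)=\sum_\pm\sum_{n'}\int_0^sK^\pm_{nn'}(s,s')\,r^\pm_{n'}(s')\,ds' .$$
Each kernel is a finite sum of terms as in Lemma 8(b), with at least $j$ nodes. It vanishes unless $n=\pm n'+O(L)$. Hence
$$\|\mathcal L^j\|_{X\to L^1_s\ell^1}\lesssim L\sum_\pm\iint\max_{n,n'}|K^\pm_{nn'}(s,s')|\,ds\,ds' .$$
There are $O(\Lambda^{2A})$ pairs $(n,n')$. For $p\ge2A$, taking the maximum therefore costs only a factor $O(\Lambda)$ in $L^p(\Omega)$. So the right side is $O(\Lambda^{C-\alpha j})$ in every $L^p(\Omega)$.

One more factor $\mathcal L$ maps $L^1_s\ell^1$ to $X$, with norm $O(\|V\|_X^4+\mathcal M\|V\|_X^2)$. After increasing $C$, this proves (7).

*Step 2: approximation.* Increase $C$ again. By Markov's inequality, the bounds (7), for trees with at most $5A+1$ nodes, hold pointwise outside an event of probability $O(\Lambda^{-p})$ for every $p$. We work outside this event. For large $A$,
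$$(1-\mathcal L)^{-1}=(1-\mathcal L^A)^{-1}\sum_{j<A}\mathcal L^j$$
has norm at most $\Lambda^C$. Since $\mathcal L$ is a Volterra operator, the same bound holds on every interval $[0,s]$ with $s\le S$.

The remainder $r=\Pi v-V$ satisfies
$$(1-\mathcal L)r=\Pi\big[b(0)+\Phi(V)-V\big]+\Pi\big[\Phi(v)-\Phi(\Pi v)\big]+\Pi\big[\Phi(V+r)-\Phi(V)-\Phi'(V)r\big].$$
The first bracket is a sum of tree terms with more than $A$ nodes. Thus $y(s)=\sup_{s'\le s}\|r(s')\|_{\ell^1}$ obeys
$$y\le\Lambda^C\big(\Lambda^{-\alpha A}+\Lambda^{-A/2}+y^2+y^5\big),\qquad y(0)=0 .$$
For large $A$, continuity of $y$ gives $\|v-V\|_X\le\Lambda^{C-\alpha A/2}$.

*Step 3: expectation.* We have $\partial_s|b_n|^2=2\operatorname{Re}\,\bar v_nF(v)_n$. Use Step 2 on the good event. On its complement, use (7) and Cauchy–Schwarz. For $A$ large enough,
$$\partial_s\mathbb E|b_n|^2=2\operatorname{Re}\,\mathbb E\,\bar V_nF(V)_n+O(\Lambda^{-3}).$$

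The right side is a finite sum of the terms in Lemma 8(a). Those with at least three nodes in total are $\lessapprox S^{-1}(\eta S)^3\le\Lambda^{-\alpha}\eta^2S$. Also $\Lambda^{-3}=o(\eta^2)$.

The terms with at most two nodes form the stated Taylor polynomial. Indeed, for fixed data the Picard series of (5) and (6) converge for small $\lambda$, and $|v_n|=|b_n|$. ∎

### 5.4 The second-order term

Let $H_{2p}(s)$ be the mean over $x$ of $|\sum_nb_ne^{inx-i\pi n^2s}|^{2p}$. Equation (5) has Hamiltonian $H=\frac\lambda3H_6$ for the bracket
$$\{P,Q\}=-i\sum_l(\partial_{b_l}P\,\partial_{\bar b_l}Q-\partial_{\bar b_l}P\,\partial_{b_l}Q).$$
Put $I(s)=\{|b_n|^2,H(s)\}$. The Taylor polynomial in Proposition 9 is
$$I(s)+\int_0^s\{I(s),H(s')\}\,ds',$$
evaluated at $b(0)$. Rotation invariance gives $\mathbb EI(s)=0$.

Let $\sigma=\sum_lf(l/L)=O(L)$. Wick ordering with respect to the law of $b(0)$ gives
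$$H_6={:}H_6{:}+9\sigma\,{:}H_4{:}+18\sigma^2\,{:}H_2{:}+6\sigma^3 .$$
Wick ordering commutes with derivatives and with $\{|b_n|^2,\cdot\}$. The latter operator annihilates $H_2$. It multiplies a monomial $\bar b_{n_0}b_{n_1}\cdots b_{n_{2p-1}}$ by $-i\chi$, where $\chi=\sum_j(-1)^j\mathbf 1_{n_j=n}$. Wick polynomials of different degrees are orthogonal, so only the diagonal terms $p=2,3$ contribute.

Put $B_{2p}=\sum_{j=0}^{2p-1}(-1)^j\prod_{i\ne j}f(n_i/L)$, so that $B_6=B$. In the outer bracket, differentiate the first factor at position $j$. There are $p$ positions at which to differentiate the second factor, and then $p!\,(p-1)!$ Wick pairings. Therefore
$$\begin{aligned}\mathbb E\big\{\{|b_n|^2,{:}H_{2p}(s){:}\},{:}H_{2p}(s'){:}\big\}&=(p!)^2\sum_{\vec n}\chi\,e(m(s-s'))\,B_{2p}\\&=2p\,(p!)^2\sum_{n_0=n}B_{2p}\cos2\pi m(s-s').\end{aligned}$$
The sums run over tuples with zero alternating sum. In the second line we exchanged even and odd positions, which reverses the signs of both $m$ and $B_{2p}$.

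Integrate in $s'$, divide by $\pi\eta^2$, and separate the terms $m=0$ for $p=3$. Proposition 9 gives
$$\mathcal D_L(t_L,k)=s_L\mathcal E_L(k)+\frac3{4\pi^3}\Sigma_B(s_L,1)+\frac9{2\pi^3}\Big(\frac\sigma L\Big)^2Q_L+o(S),\tag{8}$$
where
$$Q_L=\sum_{n_0=Lk}B_4\,\frac{\sin2\pi ms_L}{\pi m}.$$
The quotient is read as $2s_L$ when $m=0$.

**Lemma 10.** We have $Q_L=O(1)$. In all cases of Theorem 3(a), $Q_L\to0$ uniformly in $k$.

*Proof.* Write $(n_0,n_1,n_2,n_3)=(n,n+x,n+x+y,n+y)$. Then $m=xy$, and $B_4$ vanishes identically when $x=0$ or $y=0$. Hence $B_4=xyL^{-2}Z_k(x/L,y/L)$, where $Z_k$ is smooth and compactly supported, uniformly in $k$. Thus
$$Q_L=\frac1{\pi L^2}\sum_{x,y}Z_k(x/L,y/L)\sin(2\pi xys_L)=O(1).$$

If $s_L\equiv p/q$ modulo 1, the sine has mean zero over $(x,y)$ modulo $q$, because it is odd in $x$. Splitting into residue classes gives $Q_L\to0$.

In the remaining cases, summation by parts in $y$ gives, for every $K\geq1$,
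$$|Q_L|\lesssim K^{-1}+L^{-1}\#\{|x|\lesssim L:\ \|xs_L\|\le K/L\}.$$
It suffices to show that this set has $o(L)$ elements for fixed $K$.

If $\theta$ is irrational, the gaps between its elements tend to infinity.

If $\theta=p/q$ and $|\tau_L|\to\infty$, put $\beta=q|\tau_L|/(\pi L^2)$. Then $\beta\to0$ and $L^2\beta\to\infty$. Every element of the set satisfies $\|x\beta\|\le qK/L$. The number of such $x$ is
$$O_{q,K}\big((1+L\beta)(1+(L\beta)^{-1})\big)=o(L).\qquad∎$$

### 5.5 Conclusion

Part (a) of Theorem 3 follows from (8), Proposition 5(i) and Lemma 10.

For part (b), Lemma 4(c) gives
$$\mathcal E_L=\frac3{2\pi^3}R_B(0)=\frac{12}{\pi^2}\mathcal K\log L+O(1).$$
By passing to subsequences, we may assume that either $s_L\to0$ or $s_L$ is bounded below by a positive constant.

If $s_L\to0$, the phase is $0$ and the offset is $t_L\to+\infty$. Since $\mathfrak R(0)=0$, part (a) gives $\mathcal D_L=\mathcal K+s_L\mathcal E_L+o(1)$.

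If $s_L$ is bounded below, then (8) and the uniform bounds on $\Sigma_B$ and $Q_L$ give $\mathcal D_L=\frac{12}{\pi^2}s_L\mathcal K\log L+O(s_L)$.

In both cases the stated formula follows. ∎

## References

1. A.-S. de Suzzoni, *Singularities in the weak turbulence regime for the quintic Schrödinger equation*, arXiv:2010.14179; Doc. Math. 27 (2022), 2491–2561.
2. Y. Deng, A. Nahmod, H. Yue, *Random tensors, propagation of randomness, and nonlinear dispersive equations*, Invent. Math. 228 (2022); arXiv:2006.09285.
3. J. Banks, T. Buckmaster, A. Korotkevich, G. Kovačič, J. Shatah, *Direct verification of the kinetic description of wave turbulence for finite-size systems dominated by interactions among groups of 6 waves*, arXiv:2109.02477.
4. T. Buckmaster, P. Germain, Z. Hani, J. Shatah, *Onset of the wave turbulence description of the longtime behavior of the nonlinear Schrödinger equation*, Invent. Math. 225 (2021).
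5. Y. Deng, Z. Hani, *Full derivation of the wave kinetic equation*, Invent. Math. 233 (2023).
6. Y. Deng, Z. Hani, *Long time justification of wave turbulence theory*, arXiv:2311.10082.
7. K. Vassilev, *One-dimensional wave kinetic theory*, arXiv:2408.13693.
8. S. Zahedi, *Discrete wave turbulence for a coupled system of quintic Schrödinger equations*, arXiv:2603.02393.
9. M. Afifurrahman, *A uniform formula on the number of integer matrices with given determinant and height*, J. Number Theory 281 (2026), 741–770.
10. S. Ganguly, R. Guria, *Lattice points on determinant surfaces and the spectrum of the automorphic Laplacian*, arXiv:2410.04637.
11. E. Faou, P. Germain, Z. Hani, *The weakly nonlinear large-box limit of the 2D cubic nonlinear Schrödinger equation*, J. Amer. Math. Soc. 29 (2016).
12. H. Iwaniec, E. Kowalski, *Analytic Number Theory*, American Mathematical Society, 2004.
13. A. Lempel, S. Even, I. Cederbaum, *An algorithm for planarity testing of graphs*, in Theory of Graphs (Rome, 1966), Gordon and Breach, 1967, 215–232.
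14. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
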